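\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\veps}{\varepsilon}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\VSing}{\mathrm{VSing}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Singular and badly approximable vectors]{Hausdorff dimension of singular vectors that are badly approximable for other weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J13; Secondary 11K55, 37A17.}
\keywords{Diophantine approximation, weighted singular vector, badly approximable vector, Hausdorff dimension, homogeneous dynamics}

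\begin{abstract}
Let $w$ and $v$ be two different weights on $\R^d$, $d\ge2$, and let $w_1$ be the largest entry of $w$. We prove that the vectors which are both $w$-singular and $v$-badly approximable form a set of Hausdorff dimension $d-\frac1{1+w_1}$, the dimension of the set of all $w$-singular vectors. The same holds for very singular vectors, and for countably many weights $v$ subject to a one-sided condition. This is a counterpart, with one singular weight, of the theorem of Badziahin, Pollington and Velani on Schmidt's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. A weight is a vector $w=(w_1,\dots,w_d)$ of positive numbers with sum $1$. For $y\in\R^d$ put $\|y\|_w=\max_j|y_j|^{1/w_j}$. By the weighted form of Dirichlet's theorem, for every $x\in\R^d$ and $Q>1$ the system
\begin{equation}\label{eq;dirichlet}
\|qx-p\|_w\le Q^{-1},\qquad 0<q\le Q
\end{equation}
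has a solution $(p,q)\in\Z^d\times\Z$. The vector $x$ is called $w$-singular if, for each $\veps>0$, the system remains solvable for all large $Q$ when $Q^{-1}$ is replaced by $\veps Q^{-1}$. It is called $w$-very singular if $Q^{-1}$ can be replaced by $Q^{-1-c}$ for some $c>0$. At the other extreme, $x$ is $w$-badly approximable if $q\|qx-p\|_w$ is bounded away from zero over all $p\in\Z^d$ and $q\ge1$. We denote the three sets by $\Sing(w)$, $\VSing(w)$ and $\Bad(w)$. They have Lebesgue measure zero, and $\Sing(w)$ is disjoint from $\Bad(w)$.

For a single weight the sizes of these sets are known. The set $\Bad(w)$ has full Hausdorff dimension, while
\begin{equation}\label{eq;known}
\dim_H\Sing(w)=d_w:=d-\frac1{1+\max_jw_j}.
\end{equation}
For equal weights \eqref{eq;known} is due to Cheung \cite{c11} and to Cheung and Chevallier \cite{cc}, and for all weights in $\R^2$ it is due to Liao, Shi, Solan and Tamam \cite{lstt}. In general the lower bound was proved by Kim and Park \cite{kp} and the upper bound, recently, by Yang and Zhu \cite{yz}.

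It is harder to impose conditions for several weights at once. Schmidt conjectured that $\Bad(\frac13,\frac23)$ meets $\Bad(\frac23,\frac13)$. Badziahin, Pollington and Velani \cite{bpv} proved this, and An \cite{an} and Beresnevich \cite{b15} extended their theorem. Beresnevich, Nesharim and Yang \cite{bny} then showed that every $\Bad(w)$ is hyperplane absolute winning. On the singular side, totally irrational vectors that are singular for many weights are constructed in \cite{kmww} and \cite{dt}.

The remaining case is the mixed one: can a vector be singular for one weight and badly approximable for another? To our knowledge no such vector was known. We show that these vectors are as plentiful as \eqref{eq;known} allows.

\begin{thm}\label{thm;main}
Let $d\ge2$ and let $w\ne v$ be weights. Then
\[
\dim_H\big(\Sing(w)\cap\Bad(v)\big)=d-\frac1{1+\max_jw_j}.
\]
\end{thm}

\begin{rem}
The winning property of $\Bad(v)$ cannot by itself give even one point of the intersection. Indeed $\Bad(w)$ has the same property and misses $\Sing(w)$. In particular $\Sing(w)$ contains no hyperplane diffuse set (see \cite{bfkrw}), so the known theorems on badly approximable points in such fractals do not apply.
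\end{rem}

We use the dynamical interpretation of Dani \cite{d85} and Kleinbock \cite{k98}. Let $\mathcal L$ be the space of unimodular lattices in $\R^{d+1}$, and put
\[
a^v_t=\diag(2^{v_1t},\dots,2^{v_dt},2^{-t}),\qquad
h(x)=\begin{pmatrix}I_d&-x\\0&1\end{pmatrix}.
\]
Then $x\in\Bad(v)$ if and only if $\{a^v_th(x)\Z^{d+1}:t\ge0\}$ is bounded in $\mathcal L$, and $x\in\Sing(w)$ if and only if the corresponding trajectory of $a^w_t$ diverges. So Theorem \ref{thm;main} produces lattices that diverge along one ray of the diagonal group and stay bounded along another.

The proof starts from the idea of \cite{lstt}. There a subset of $\Sing(w)$ is built from a self-affine tree of boxes around rational points. In a step of length $T$ a box splits into about $2^{(d+1)T}$ smaller ones, and only about $2^{dT}$ of them are kept. The denominator in \eqref{eq;known} appears because the kept boxes are evenly distributed, so that the whole loss $2^{-T}$ can be charged to the shortest side.

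We show that the loss can be charged to \emph{any} one coordinate: the projection of the kept boxes along each coordinate axis is uniform up to an exponentially small error. Thus we may choose $d-1$ coordinates of $x$ according to Lebesgue measure and use the remaining one, $x_*$, to make $x$ singular. Now let $v\ne w$. Compare the boxes on which the two flows are essentially constant, at times when the $w$-box just fits inside the $v$-box. In some coordinate the $w$-box is exponentially thinner, and we take this coordinate as $x_*$. The adjustments of $x_*$ are then invisible to $a^v_t$ until much later. Hence the $v$-trajectory can be kept in a compact set by discarding a small proportion of the other coordinates at each step.

The argument proves more. For $1\le j\le d$ let $\mathcal R_j(w)$ be the set of weights $v$ with
\[
\frac{1+v_j}{1+w_j}<\theta(v):=\max_i\frac{1+v_i}{1+w_i}.
\]
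It is relatively open and contains every $v\neq w$ with $v_j\le w_j$.

\begin{thm}\label{thm;many}
Let $w$ be a weight. Let $\mathcal W$ be a finite or countable set whose closure is contained in $\mathcal R_j(w)$ for some $j$. Then for every nonempty open $U\subset\R^d$ the set
\[
U\cap\VSing(w)\cap\bigcap_{v\in\mathcal W}\Bad(v)
\]
has Hausdorff dimension $d_w$.
\end{thm}

For example, the singular pairs that are badly approximable for any given finite set of weights with $v_1>\frac12$ form a set of dimension $\frac43$.

\begin{rem}
If $x$ is $w$-very singular with $1+c>\max_jv_j/w_j$, then $x$ is $v$-singular. So the exponent $c$ of the vectors in Theorem \ref{thm;many} has to be small when $\mathcal W$ comes close to $w$. We do not know whether the theorem holds for every finite $\mathcal W\not\ni w$. In the plane, the case left open is that of weights on both sides of $w$.
\end{rem}

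The paper is arranged as follows. In \S\ref{sec;tools} we collect estimates on nondivergence and on counting rational points. In \S\ref{sec;tree} we build the self-affine tree and study its natural measure. The lower bound and the two theorems above are proved in \S\ref{sec;lower}. Only the upper bounds use \eqref{eq;known}.

\section{Nondivergence and counting lattice points}\label{sec;tools}

Here we prepare the general estimates used later. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $d$ unless a subscript says otherwise. A box is a product of intervals. A dyadic box is a product of half-open dyadic intervals, possibly of different lengths.

We write $\|\cdot\|$ for Euclidean norms and $\lambda_1(\Lambda)$ for the length of a shortest nonzero vector of a lattice $\Lambda$. A $k$-blade of $\Lambda$ is a nonzero decomposable element $W$ of $\wedge^k\Lambda$. Its coordinates in the standard basis are denoted by $W_J$. By Minkowski's theorem,
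\begin{equation}\label{eq;minkowski}
\|W\|\gg\lambda_1(\Lambda)^k.
\end{equation}

\subsection{Quantitative nondivergence}

Let $\nu$ be a measure of full support on a metric space $Y$. A continuous function $f\ge 0$ is $(C,\alpha)$-good if
\[
\nu\{y\in B:f(y)<u\sup\nolimits_Bf\}\le Cu^\alpha\nu(B)
\]
for all balls $B$ and all $u>0$. We use the theorem of Kleinbock and Margulis \cite{km} in the form given in \cite[Theorem 2.2]{k08}; see also \cite{kt}.

\begin{thm}\label{thm;km}
Let $Y$ be $\R^{d'}$ with $d'\le d$, or a compact ultrametric space. Suppose $\nu(B(y,3r))\le D\nu(B(y,r))$ for all $y$ and $r$. Let $B$ be a ball and let $H:Y\to GL_{d+1}(\R)$ be continuous. Suppose that for every blade $W$ of $\Z^{d+1}$ the function $\|H(\cdot)W\|$ is $(C,\alpha)$-good and has supremum at least $1$ on $B$. Then for $0<u\le1$
\[
\nu\{y\in B:\lambda_1(H(y)\Z^{d+1})<u\}\ll CD^{2d+2}u^\alpha\nu(B).
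\]
\end{thm}

For Lebesgue measure the norm of an affine map is $(O(1),1)$-good, and after an affine change of variables $B$ may be any box.

Put $M=4d(d+1)$. For an integer $l\ge1$ let $\mathcal A_l$ be the set of diagonal matrices in $SL_{d+1}(\R)$ with entries in $[2^{-l},2^l]$. Define
\[
\Delta_l(\Lambda)=\min_{a\in\mathcal A_l}\lambda_1(a\Lambda),\qquad
\mathcal E_l=\{\Lambda\in\mathcal L:\Delta_l(\Lambda)\le2^{-l/(2M)}\}.
\]
Up to a factor $2$, the minimum may be taken over a fixed subset $\mathcal A_l'\subset\mathcal A_l$ with $O(l^d)$ elements.

The next lemma says that a long segment either spends little time in $\mathcal E_l$ or lies entirely in $\mathcal E_{Ml}$. Auxiliary diagonal matrices are used for a similar purpose in \cite{yang} and \cite{bny}.

\begin{lem}\label{lem;segment}
There is $l_*=l_*(d)$ with the following property. Let $l\ge l_*$, $\Lambda\in\mathcal L$ and $1\le i\le d$, and let $I$ be an interval with $|I|\ge2^{Ml}$. Write $\Lambda_s=h(s\be_i)\Lambda$. Then at least one of the following holds:
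\begin{enumerate}[label=(\roman*)]
\item $|\{s\in I:\Delta_l(\Lambda_s)\le2\cdot2^{-l/(2M)}\}|\le2^{-l/(3M)}|I|$;
\item $\Delta_{Ml}(\Lambda_s)\le\frac12\cdot2^{-l/2}$ for all $s\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\sup_{s\in I}\|ah(s\be_i)V\|\ge1$ for all $a\in\mathcal A_l'$ and all blades $V$ of $\Lambda$. Then Theorem \ref{thm;km} bounds the measure in (i) by $O(l^d2^{-l/(2M)}|I|)$, and (i) holds.

Otherwise there is a $k$-blade $V$ with $k\le d$ and $\|h(s\be_i)V\|\le2^{dl}$ on $I$. Fix $s\in I$ and put $W=h(s\be_i)V$. Let $\iota W$ be the contraction of $W$ with the last coordinate functional. The map $s'\mapsto h(s'\be_i)V$ is affine with derivative $\pm\be_i\wedge\iota W$, so
\[
\|\be_i\wedge\iota W\|\le2^{dl+1-Ml}.
\]
The subspace spanned by $\iota W$ is contained in the subspace $L$ spanned by $W$. Hence
\[
\|\be_i\wedge\iota W\|\ge\|\iota W\|\,\mathrm{dist}(\be_i,L)=\|\iota W\|\,\|\be_i\wedge W\|/\|W\|.
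\]
So one of $\|\iota W\|$ and $\|\be_i\wedge W\|$ is at most $2^{dl+1-Ml/2}$.

In the first case let $a=\diag(2^{-2dl},\dots,2^{-2dl},2^{2d^2l})$. In the second let $a$ have entry $2^{-2d^2l}$ in place $i$ and $2^{2dl}$ elsewhere. The coordinates of $W$ just shown to be small are those with $d+1\in J$ in the first case and those with $i\notin J$ in the second. The matrix $a$ multiplies them by at most $2^{2d^2l}$, and it multiplies the other coordinates by at most $2^{-2dl}$. Since $M/2=2d^2+2d$, we get $\|aW\|\ll2^{-dl}$. By \eqref{eq;minkowski}, $\lambda_1(a\Lambda_s)\ll2^{-l}$. As $a\in\mathcal A_{Ml}$, this gives (ii).
\end{proof}

\subsection{Rational points in a box}

We regard $\xi\in\Z^{d+1}$ as a linear form on $\R^{d+1}$ and write $\xi(x)=\xi_1x_1+\dots+\xi_dx_d+\xi_{d+1}$ for $x\in\R^d$. The width of a box $R$ is
\[
\wid(R)=\min_{\xi\in\Z^{d+1}\setminus\{0\}}\ \sup_{x\in R}|\xi(x)|.
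\]
If $R$ has sides $r_1,\dots,r_d$ and $x\in R$, then
\begin{equation}\label{eq;sup}
\sup\nolimits_R|\xi|\asymp\|(r_1\xi_1,\dots,r_d\xi_d,\xi(x))\|.
\end{equation}
The following is a version of \cite[Lemma 3.1]{lstt} for a set that is not symmetric. Put $c_d=\frac{1-2^{-d-1}}{(d+1)\zeta(d+1)}$.

\begin{lem}\label{lem;count}
Let $R$ be a box and let $Q\ge2$. Suppose $Q\,\wid(R)\ge L$, where $L$ is larger than a constant depending on $d$. Then the number of primitive $(p,q)\in\Z^d\times\Z$ with $Q/2<q\le Q$ and $p/q\in R$ is
\[
c_dQ^{d+1}\vol(R)\big(1+O(L^{-1}\log Q)\big).
\]
\end{lem}

\begin{proof}
Let $F$ be the convex set of real $(p,q)$ satisfying these two conditions, and let $K\supset F$ be the convex hull of $\pm Q(\overline R\times\{1\})$. Up to boundaries, the pair $(F,K)$ is a linear image of a pair depending only on $d$, and $\vol(F)=\zeta(d+1)c_dQ^{d+1}\vol(R)$.

Let $\lambda_1\le\dots\le\lambda_{d+1}=\lambda$ be the successive minima of $\Z^{d+1}$ with respect to $K$. Since $\sup_K|\xi|=Q\sup_R|\xi|$, Mahler's transference theorem \cite[Chapter VIII]{cassels} gives $\lambda\ll L^{-1}$. So we may assume $\lambda\le 1$.

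The lattice $k\Z^{d+1}$ has a fundamental domain inside $(d+1)k\lambda K$. Hence for $k\le1/\lambda$
\[
\sharp(F\cap k\Z^{d+1})=k^{-d-1}\vol(F)(1+O(k\lambda)).
\]
If $k>1/\lambda$ and $F$ meets $k\Z^{d+1}$, then $k\le Q$ and $k\lambda_1\le1$. In this case Minkowski's second theorem gives
\[
\sharp(F\cap k\Z^{d+1})\ll\prod_i\max\Big\{1,\frac1{k\lambda_i}\Big\}\le\frac1{k\lambda}\prod_i\frac{\lambda}{\lambda_i}\ll\frac{\lambda^d}k\vol(F).
\]
Summing against the M\"obius function, we obtain $\zeta(d+1)^{-1}\vol(F)$ with an error $O(\lambda\vol(F)\log Q)$.
\end{proof}

\section{A self-affine subset of $\VSing(w)$}\label{sec;tree}

From now on $w_1\ge\dots\ge w_d$, and $w_J=\sum_{i\in J}w_i$. We fix a nonempty open set $U$ and a number $0<\delta<\frac1{10}$. Then we choose, in this order,
\begin{enumerate}[label=(\roman*)]
\item a number $0<\veps<w_d/(10d)$;
\item a number $\sigma>0$, sufficiently small in terms of $d$, $\delta$ and $\veps$;
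\item a number $t_0$, sufficiently large in terms of all the preceding data.
\end{enumerate}

\subsection{Construction of the fractal set}

The tree defined here is that of \cite{lstt} and \cite{kp}, except that the times grow geometrically and the boxes are dyadic. For $n\ge-1$ put
\[
t_n=(1+\sigma)^nt_0,\qquad T_n=t_{n+1}-t_n=\sigma t_n.
\]
Let $\langle y\rangle$ be the largest integer power of $2$ not exceeding $y$. Define
\[
s_{n,i}=\langle2^{-t_n-w_it_{n+1}-\sigma T_n}\rangle,\qquad
c_{n+1,i}=\langle2^{-(1+w_i)t_{n+1}+3\veps T_n}\rangle.
\]
Then
\begin{equation}\label{eq;sides}
s_{n+1,i}\le\langle2^{-(1+w_i)t_{n+1}}\rangle\le c_{n+1,i}\le s_{n,i}.
\end{equation}

A vertex of level $n\ge0$ is a point $\tau=p/q$ with $(p,q)$ primitive and $2^{t_n-1}<q\le2^{t_n}$. Let $\beta(\tau)$ be the dyadic box with sides $s_{n,1},\dots,s_{n,d}$ that contains $\tau$. The sons of $\tau$ are the vertices $\kappa$ of level $n+1$ lying in $\beta(\tau)$; they satisfy $\beta(\kappa)\subset\beta(\tau)$. A branch is an infinite sequence $\tau_0,\tau_1,\dots$ that starts at level $0$ and in which each vertex is a son of the previous one. The point of a branch is the unique element of $\bigcap_n\overline{\beta(\tau_n)}$.

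\begin{lem}\label{lem;singular}
The point $x$ of any branch belongs to $\VSing(w)$.
\end{lem}

\begin{proof}
Write $\tau_n=p/q$. Then $|qx_i-p_i|\le2^{t_n}s_{n,i}\le2^{-w_i(t_{n+1}+\sigma T_n)}$. So for $2^{t_n}\le Q\le2^{t_{n+1}}$ we have $q\le Q$ and $\|qx-p\|_w\le Q^{-1-\sigma^2/2}$.
\end{proof}

\subsection{Refinement of the fractal structure}

We use $d+1$ kinds of auxiliary dyadic boxes of level $n$. A box of type $0$ has sides $c_{n,1},\dots,c_{n,d}$. For $1\le j\le d$, a box of type $j$ has $j$-th side $s_{n-1,j}$ and $i$-th side $s_{n,i}$ for $i\ne j$. Thus it is a column that crosses a box $\beta$ of level $n-1$ in direction $j$.

An auxiliary box $R$ of level $n$ is called \emph{wide} if $2^{t_n}\wid(R)\ge2^{\veps T_{n-1}}$. A vertex of level $n$ is \emph{good} if the $d+1$ auxiliary boxes of level $n$ that contain it are all wide. Put
\begin{equation}\label{eq;N}
N_n=c_d2^{(d+1)t_{n+1}}\prod_is_{n,i}\asymp2^{d(1-\sigma)T_n}.
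\end{equation}

\begin{prop}\label{prop;plenty}
There is a good vertex $\tau_0$ of level $0$ with $\overline{\beta(\tau_0)}\subset U$. Moreover, every good vertex $\tau$ of level $n$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has $(1+O(2^{-\veps T_n/3}))N_n$ good sons.
\item Every wide auxiliary box $R'\subset\beta(\tau)$ of level $n+1$ contains
\[
\big(1+O(2^{-\veps T_n/3})\big)N_n\frac{\vol(R')}{\vol(\beta(\tau))}
\]
sons of $\tau$, good or not.
\end{enumerate}
\end{prop}

We first set up notation for the proof. Let $T=T_n$ and $Q=2^{t_{n+1}}$. Fix a type $j$, and let $r_1,\dots,r_d$ be the sides of the boxes of type $j$ and level $n+1$. For $x\in\R^d$ define a linear map $H(x)$ by
\[
H(x)\xi=Q(r_1\xi_1,\dots,r_d\xi_d,\xi(x)).
\]
View a $k$-blade $W$ of $\Z^{d+1}$ as an alternating $k$-form. For $J\subset\{1,\dots,d\}$ with $|J|=k-1$, let $W_J(x)$ be its value on the vectors $\be_i$ $(i\in J)$ and $(x,1)$. This is an affine function of $x$ with integer coefficients, and the coefficient of $x_i$ is $\pm W_{J\cup\{i\}}$ for $i\notin J$. With $r_J=\prod_{i\in J}r_i$, the coordinates of $H(x)W$ are, up to sign,
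\begin{equation}\label{eq;coordinates}
Q^kr_JW_J\quad(|J|=k)\qquad\text{and}\qquad Q^kr_JW_J(x)\quad(|J|=k-1),
\end{equation}
where $J\subset\{1,\dots,d\}$.

\begin{lem}\label{lem;expand}
Let $\tau$ be a good vertex of level $n$. For every type $j$ and every $k$-blade $W$ of $\Z^{d+1}$ with $1\le k\le d+1$,
\[
S(W):=\sup_{x\in\beta(\tau)}\|H(x)W\|\ge2^{\frac75k\veps T}.
\]
\end{lem}

\begin{proof}
In this proof $\approx$ and $\gtrsim$ denote equality and inequality up to a factor $2^{O(\sigma T)}$. If $k=d+1$, then $S(W)\ge Q^{d+1}\prod_ir_i$. This is $\approx2^{w_jT}$ for $j\ge1$ and $\approx2^{3d\veps T}$ for $j=0$, which suffices. Assume now that $k\le d$. By the choice of $\veps$, a bound $S(W)\gtrsim2^{(w_d-3\veps)T}$ is enough.

Write $\tau=p/q$. Let $\bar r_1,\dots,\bar r_d$ be the sides of the box of type $j$ and level $n$ that contains $\tau$. For every type,
\begin{equation}\label{eq;ratio}
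r_i/\bar r_i\approx2^{-(1+w_i)T}\qquad(1\le i\le d).
\end{equation}
Let $\bar H\xi=2^{t_n}(\bar r_1\xi_1,\dots,\bar r_d\xi_d,\xi(\tau))$. Since $\tau$ is good, \eqref{eq;sup} gives $\lambda_1(\bar H\Z^{d+1})\gg1$. So by \eqref{eq;minkowski},
\begin{equation}\label{eq;old}
\|\bar HV\|\gg1\quad\text{for every blade $V$ of $\Z^{d+1}$}.
\end{equation}
The absolute values of the coordinates of $\bar HW$ are
\[
X_J=2^{kt_n}\bar r_J|W_J|\quad(|J|=k),\qquad Y_J=2^{kt_n}\bar r_J|W_J(\tau)|\quad(|J|=k-1).
\]
Taking $x=\tau$ in \eqref{eq;coordinates} and using \eqref{eq;ratio}, we get
\begin{equation}\label{eq;Y}
S(W)\gtrsim2^{(1-w_J)T}Y_J\qquad(|J|=k-1).
\end{equation}
For $|J|=k$ and $i\in J$, the oscillation of $W_{J\setminus\{i\}}(x)$ on $\beta(\tau)$ is at least $s_{n,i}|W_J|$. Hence
\begin{equation}\label{eq;X}
S(W)\gtrsim2^{(1-w_{J\setminus\{i\}})T}\,\frac{s_{n,i}}{\bar r_i}\,X_J.
\end{equation}
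Note that $1-w_J\ge w_d$ whenever $|J|\le d-1$. Let $W'$ be the contraction of $W$ with the integer vector $(p,q)$.

\noindent{\bf Case 1:} $W'\ne0$. Then $W'$ is a $(k-1)$-blade of $\Z^{d+1}$, or a nonzero integer if $k=1$. We have $W'_J=\pm qW_J(\tau)$ for $|J|=k-1$, and $W'_{J}(\tau)=0$ for $|J|=k-2$. Applying \eqref{eq;old} to $W'$ shows that some $Y_J\gg1$. By \eqref{eq;Y}, $S(W)\gtrsim2^{w_dT}$.

\noindent{\bf Case 2:} $W'=0$. Then all $Y_J$ vanish, so $X_J\gg1$ for some $J$ by \eqref{eq;old}.

Suppose $j=0$. Then $s_{n,i}/\bar r_i\approx2^{-(w_i+3\veps)T}$, and \eqref{eq;X} becomes
\[
S(W)\gtrsim2^{(1-w_J-3\veps)T}X_J.
\]
This suffices if $k\le d-1$. If $k=d$, then $W$ is an integer multiple of the primitive blade annihilating $(p,q)$. So $|W_J|\ge q$ for $J=\{1,\dots,d\}$, and $X_J\gtrsim2^{3d\veps T}$. Therefore $S(W)\gtrsim2^{3(d-1)\veps T}$, and $3(d-1)\ge\frac32d$.

Suppose $j\ge1$ and $k\ge2$. Choose $i\in J$ different from $j$. Then $\bar r_i=s_{n,i}$, and \eqref{eq;X} gives $S(W)\gtrsim2^{w_dT}$.

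Finally suppose $j\ge1$ and $k=1$. By \eqref{eq;sup}, $S(\xi)\asymp Q\sup_{\beta(\tau)}|\xi|$ for every type. So the bound $S(\xi)\gtrsim2^{(w_d-3\veps)T}$ obtained for $j=0$ applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop;plenty}]
Statement (ii) follows from Lemma \ref{lem;count}, since $\log Q\le2T/\sigma$ and $T$ is large. The case $k=1$ of Lemma \ref{lem;expand} gives $Q\,\wid(\beta(\tau))\ge2^{\veps T}$. So Lemma \ref{lem;count} also shows that $\tau$ has $(1+O(2^{-\veps T/3}))N_n$ sons in all.

Fix a type $j$. The boxes of this type and of level $n+1$ tile $\beta(\tau)$. If $x$ lies in one that is not wide, then $\lambda_1(H(x)\Z^{d+1})\ll2^{\veps T}$ by \eqref{eq;sup}. By Lemma \ref{lem;expand}, Theorem \ref{thm;km} applies to $2^{-\frac75\veps T}H$. It shows that such $x$ fill a proportion $O(2^{-\frac25\veps T})$ of $\beta(\tau)$. By (ii), the wide boxes of type $j$ therefore contain $(1+O(2^{-\veps T/3}))N_n$ sons. Comparing with the total, only $O(2^{-\veps T/3}N_n)$ sons lie in the other boxes. Summing over $j$ gives (i).

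To find $\tau_0$, fix a dyadic cube $U_0$ whose closure lies in $U$. Repeat the argument with $n=-1$ and with $U_0$ in place of $\beta(\tau)$. Only the conclusion of Lemma \ref{lem;expand} for $k\le d$ needs a new proof. Some $W_J(x)$ with $|J|=k-1$ is a nonzero affine function with integer coefficients, and $r_i\ge2^{-(1+w_i)t_0-2T}$. So \eqref{eq;coordinates} gives $S(W)\gg_{U_0}2^{w_dt_0-2dT}$. This suffices because $T\le\sigma t_0$. Hence most vertices of level $0$ in $U_0$ are good.
\end{proof}

\subsection{The measure on the fractal set}

Fix $\tau_0$ as in Proposition \ref{prop;plenty}. Choose a branch from $\tau_0$ at random by passing at each step to a uniformly chosen good son. Let $\mu$ be the distribution of its point. By the proposition, for a good vertex $\tau$ of level $n$ and an auxiliary box $R'\subset\beta(\tau)$ of level $n+1$,
\begin{equation}\label{eq;uniform}
\text{the proportion of good sons of $\tau$ lying in $R'$ is }\ll\frac{\vol(R')}{\vol(\beta(\tau))}.
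\end{equation}
Indeed, if $R'$ is not wide it contains no good son at all.

\begin{lem}\label{lem;frostman}
Every closed cube $D$ of side $r$ satisfies $\mu(D)\ll_{\sigma,t_0}r^{d_w-5d\veps}$.
\end{lem}

\begin{proof}
Write $r=2^{-(1+w_1)t}$. We may assume $t\ge t_1$. Let $n$ be the largest integer with $t_{n+1}\le t$. By \eqref{eq;sides}, $s_{n,i}\ge r/2$ for all $i$, so $D$ meets the closures of $O(1)$ boxes $\beta$ of level $n$.

A box $\beta$ of level $k+1$ lies in a single box of type $0$. By \eqref{eq;uniform}, it contains a proportion at most $2^{-d(1-4\veps)T_k}$ of the good sons of any good vertex of level $k$. So the probability that $\overline{\beta(\tau_n)}$ meets $D$ is $\ll2^{-d(1-4\veps)(t_n-t_0)}$.

For $k\ge n$ we use the boxes of type $1$ instead. Given $\tau_k$, the probability that $\overline{\beta(\tau_{k+1})}$ meets $D$ is
\[
\ll\prod_{i=2}^d\min\Big\{1,\frac{\max\{r,s_{k+1,i}\}}{s_{k,i}}\Big\}=\prod_{i=2}^d\frac{\max\{r,s_{k+1,i}\}}{\max\{r,s_{k,i}\}}.
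\]
After $O(1/\sigma)$ levels all sides are smaller than $r$. The product over these levels telescopes, and we get
\[
\mu(D)\ll_{\sigma,t_0}2^{-d(1-4\veps)t_n}\prod_{i=2}^d\frac r{s_{n,i}}
\le2^{-dt+4d\veps t+O(\sigma t)}\prod_{i=2}^d2^{-(w_1-w_i)t}.
\]
It remains to note that $d+\sum_{i\ge2}(w_1-w_i)=(1+w_1)d_w$.
\end{proof}

For a weight $v$ put $b_m=a^v_{m/\theta(v)}$, and note that $1\le\theta(v)\le2$. Conjugation by $b_m$ multiplies the $i$-th coordinate of $x$ in $h(x)$ by $2^{\chi_im}$, where
\begin{equation}\label{eq;chi}
\chi_i=\frac{1+v_i}{\theta(v)}\le1+w_i.
\end{equation}

\begin{lem}\label{lem;global}
Let $v$ be a weight with $\min_iv_i\ge2d\delta$. For all sufficiently large $m$ and all integers $l$ with $\frac{\delta m}{2M}\le l\le\frac{\delta m}2$,
\[
\mu\{x:b_mh(x)\Z^{d+1}\in\mathcal E_l\}\le2^{-\delta m/(40M^2)}.
\]
\end{lem}

\begin{proof}
Let $N$ be the first level with $t_N\ge2m$, so that $T_N\ll\sigma m$. Keep the tree of good descendants of $\tau_0$ up to level $N$. Continue it by repeatedly cutting each box into $2^d$ congruent boxes. Let $Y$ be the space of infinite paths in this tree, let $x:Y\to\R^d$ be the natural map, and let $\nu$ be the measure that splits mass equally among sons.

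Two paths whose last common vertex has level $k$ are declared to be at distance $4^{-k}$. Then $Y$ is a compact ultrametric space, and its balls are the sets of paths through a given vertex. Tripling a radius moves up by at most one level. So the hypothesis on $\nu$ in Theorem \ref{thm;km} holds with $D=2^{O(\sigma m)}$.

We claim that for every ball $B$, with corresponding box $R$, and every affine function $f$,
\begin{equation}\label{eq;decay}
\nu\{y\in B:|f(x(y))|<u\sup\nolimits_R|f|\}\ll2^{T_N}u^{1/9}\nu(B)\qquad(u>0).
\end{equation}
From level $N$ on, $\nu$ gives Lebesgue measure on $R$, and the claim is clear. Let $B$ have level $n<N$ and let $u<1/2$. Let $o_k=\sum_i|\partial_if|s_{k,i}$ be the oscillation of $f$ on a box $\beta$ of level $k$. If $\sup_R|f|\ge2o_n$, the set in \eqref{eq;decay} is empty. So assume $\vartheta:=u\sup_R|f|\le2uo_n$.

Suppose $k<N$ and $\vartheta\le o_{k+1}$. The oscillation of $f$ on a box of type $0$ and level $k+1$ lies between $o_{k+1}$ and $2^{-T_k/2}o_k$. So those boxes of type $0$ whose closures meet $\{|f|\le\vartheta\}$ fill a proportion $O(2^{-T_k/2})$ of any box $\beta$ of level $k$. By \eqref{eq;uniform}, given $\tau_k$, the closure of $\beta(\tau_{k+1})$ meets $\{|f|\le\vartheta\}$ with probability at most $2^{-T_k/3}$.

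Now let $k$ be the largest integer in $[n,N]$ with $o_k\ge\vartheta$. Since $o_{k'+1}\ge2^{-3T_{k'}}o_{k'}$ for every $k'$, the conditional probability in $B$ that $\overline{\beta(\tau_k)}$ meets $\{|f|\le\vartheta\}$ is at most
\[
2^{-(t_k-t_n)/3}\le(o_k/o_n)^{1/9}.
\]
If $k<N$, then $o_k\le2^{3T_N}\vartheta$, and \eqref{eq;decay} follows. If $k=N$, Lebesgue measure on the last box contributes a further factor $O(\vartheta/o_N)$, and again \eqref{eq;decay} follows.

Apply \eqref{eq;decay} to the largest coordinate of an affine map $F$. It shows that $\|F(x(\cdot))\|$ is $(2^{O(\sigma m)},\frac19)$-good. Taking $u$ so small that the right side of \eqref{eq;decay} is less than $\nu(B)$, it also shows that
\begin{equation}\label{eq;support}
\sup_{y\in Y}\|F(x(y))\|\ge2^{-O(\sigma m)}\sup_{\beta(\tau_0)}\|F\|.
\end{equation}

Let $a\in\mathcal A'_l$, and let $W$ be a $k$-blade of $\Z^{d+1}$ with $k\le d$. For some $J\subset\{1,\dots,d\}$, the coordinate $(h(x)W)_J$ is a nonzero affine function of $x$ with integer coefficients. The matrix $ab_m$ multiplies it by at least $2^{d\delta m-dl}\ge2^{d\delta m/2}$. By \eqref{eq;support} and the choice of $\sigma$, we have $\sup_Y\|ab_mh(x(y))W\|\ge1$ for large $m$. For $k=d+1$ this bound is trivial. Theorem \ref{thm;km} now gives
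\[
\nu\{y:\lambda_1(ab_mh(x(y))\Z^{d+1})<u\}\le2^{O(\sigma m)}u^{1/9}\qquad(0<u\le 1).
\]

The measures $\mu$ and $\nu$ come from the same distribution of paths up to level $N$. By \eqref{eq;chi}, the quantity $\lambda_1(ab_mh(x)\Z^{d+1})$ varies by a bounded factor on a closed box of level $N$. Take $u\asymp2^{-l/(2M)}$ and sum over $\mathcal A_l'$. The measure in the lemma is at most $2^{O(\sigma m)}l^d2^{-l/(18M)}\le2^{-l/(20M)}$, provided $\sigma$ is small in terms of $\delta$ and $d$.
\end{proof}

\section{Lower bound}\label{sec;lower}

Let $\mathcal W=\{v^{(1)},v^{(2)},\dots\}$ be as in Theorem \ref{thm;many}, and write $*$ for the index $j$ appearing there. By compactness we can choose $0<\delta<\frac1{10}$ so that every $v\in\mathcal W$ satisfies
\begin{equation}\label{eq;gap}
\min_iv_i\ge2d\delta\qquad\text{and}\qquad\chi_*\le(1-4\delta)(1+w_*).
\end{equation}
We apply \S\ref{sec;tree} with this $\delta$, and we put
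\[
G=U\cap\VSing(w)\cap\bigcap_{v\in\mathcal W}\Bad(v).
\]
The goal of this section is the following estimate.

\begin{thm}\label{thm;lower}
One has $\dim_HG\ge d_w-6d\veps$.
\end{thm}

\subsection{A random branch with $d-1$ free coordinates}

Let $\pi:\R^d\to\R^{d-1}$ forget the coordinate $*$. Let $y$ be uniformly distributed in $\pi\beta(\tau_0)$, and let $\zeta=(\zeta_1,\zeta_2,\dots)$ be a sequence of uniform variables in $[0,1]$, all independent. Denote this probability space by $(\Omega,\PP)$.

We define a random path starting at $\tau_0$. Suppose $\tau_n$ is a good vertex and $y\in\pi\beta(\tau_n)$. Exactly one box of type $*$ and level $n+1$ in $\beta(\tau_n)$ has a projection containing $y$. We use $\zeta_{n+1}$ to choose uniformly one of the sons of $\tau_n$ in this box. If there is no such son, or the chosen one is not good, the path stops at $\tau_n$. Otherwise the chosen son is $\tau_{n+1}$, and $y\in\pi\beta(\tau_{n+1})$.

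Define a random point $x$ as follows. We set $\pi x=y$. The coordinate $x_*$ is that of the last vertex if the path is finite, and the limit of those of the $\tau_n$ otherwise. Then $x\in\overline{\beta(\tau_n)}$ for every vertex $\tau_n$ of the path.

Given $\tau_0,\dots,\tau_n$, the point $y$ is uniform in $\pi\beta(\tau_n)$. By Proposition \ref{prop;plenty} (ii), each good son of $\tau_n$ is therefore chosen with probability $(1+O(2^{-\veps T_n/3}))/N_n$. Combine this with part (i) of the proposition and recall that $t_0$ is large. We find that
\begin{align}
\PP(\text{the path reaches level $n$ and is finite})&\le2^{-\veps T_n/4},\label{eq;death}\\
\PP(\text{the path is infinite and }x\in E)&\le2\mu(E)\label{eq;compare}
\end{align}
for every $n$ and every Borel set $E$.

Let $m_0=\lceil t_1\rceil$. For an integer $m\ge m_0$ let $n(m)$ be the largest $n$ with $t_{n+1}\le m$. Then $t_{n(m)}\ge(1-2\sigma)m$. Let $\mathcal P_m$ be the finite partition of $\Omega$ that records
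\begin{itemize}
\item the dyadic box with sides $\langle2^{-(1+w_i)m}\rangle$, $i\ne*$, containing $y$;
\item the path up to level $n(m)$, or the whole path if it stops earlier.
\end{itemize}
The partition $\mathcal P_{m+1}$ refines $\mathcal P_m$. By \eqref{eq;sides}, each atom is the product of one of these dyadic boxes and a set of sequences $\zeta$.

We call an atom $A\in\mathcal P_m$ \emph{live} if its path reaches level $n(m)$. In that case let $\beta(A)\subset\R^d$ be the closure of the product of its dyadic box and the $*$-th side of $\beta(\tau_{n(m)})$. On $A$ we have $x\in\beta(A)$. The sides of $\beta(A)$ are at most
\begin{equation}\label{eq;atom}
2^{-(1+w_i)m}\quad(i\ne*)\qquad\text{and}\qquad2^{-(1+w_*)(1-2\sigma)m}\quad(i=*).
\end{equation}

\subsection{The trajectory for another weight}

Fix $v\in\mathcal W$ and an integer $m\ge2m_0$. Let $B_l$ be the event $b_mh(x)\Z^{d+1}\in\mathcal E_l$. The next lemma is where the difference between $v$ and $w$ is used.

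\begin{lem}\label{lem;step}
Let $l_*\le l\le\frac{\delta m}{2M}$, and let $S$ be a union of live atoms of $\mathcal P_{m-Ml-1}$. Then
\[
\PP(S\cap B_l)\le2^{-l/(3M)}\PP(S)+\PP(S\cap B_{Ml}).
\]
\end{lem}

\begin{proof}
Put $r=Ml+1\le\delta m$. Choose $i$ with $\chi_i=1+w_i$; by \eqref{eq;gap}, $i\ne*$. Take an atom $A\subset S$, and fix $\zeta$ and all coordinates of $y$ except $y_i$. If the resulting slice of $A$ is nonempty, it is an interval of length $\langle2^{-(1+w_i)(m-r)}\rangle$. On this slice $x$ stays in $\beta(A)$, so
\[
b_mh(x)\Z^{d+1}=h(u\be_*)h(s\be_i)\Lambda.
\]
Here $\Lambda$ is fixed, and $s$ is an affine function of $y_i$ that runs over an interval of length at least $2^{r-1}=2^{Ml}$. The number $u$ depends on $y_i$ in an irregular way. However, by \eqref{eq;gap} and \eqref{eq;atom},
\[
|u|\le2^{\chi_*m-(1+w_*)(1-2\sigma)(1-\delta)m}\le2^{-\delta m}\le2^{-2Ml}.
\]
For $a\in\mathcal A_{Ml}$ the matrix $ah(u\be_*)a^{-1}$ and its inverse thus have operator norm at most $2$. Hence $h(u\be_*)$ changes $\Delta_l$ and $\Delta_{Ml}$ by a factor of at most $2$.

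By Lemma \ref{lem;segment}, either $B_l$ occupies a proportion at most $2^{-l/(3M)}$ of the slice, or the whole slice lies in $B_{Ml}$. The lemma follows from Fubini's theorem.
\end{proof}

\subsection{The lower bound calculation}

We now discard atoms step by step, and estimate each loss by the mass that was present at earlier steps. Schemes of this kind go back to Peres and Schlag \cite{ps} and Badziahin and Velani \cite{bv}. As in the theory of winning sets, we bound the dimension by discarding a supposed cover as well.

\begin{proof}[Proof of Theorem \ref{thm;lower}]
Put
\[
\eta=\min\Big\{\frac{\veps\sigma}{24},\frac{\delta}{80M^2}\Big\}.
\]
Since $\eta$ does not depend on $t_0$, we may assume that
\begin{equation}\label{eq;large}
(3m+4)2^{-\eta m}\le\eta/4\qquad(m\ge m_0).
\end{equation}
For each $k$ choose an integer $l^{(k)}\ge l_*$ with
\begin{equation}\label{eq;threshold}
\sum_{j\ge0}2^{-M^jl^{(k)}/(4M)}\le2^{-k}\eta/4.
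\end{equation}
Then choose $m^{(k)}\ge\max\{k,\,2m_0,\,2Ml^{(k)}/\delta\}$ so large that Lemma \ref{lem;global} holds for $v^{(k)}$ and all $m\ge m^{(k)}$. Put $\rho_k=2^{-l^{(k)}/(2M)}/(d+1)$.

Suppose that $\dim_HG<d_w-6d\veps$. Then $G$ has a cover $\mathcal D$ by closed dyadic cubes $D$ whose sides $r(D)$ are as small as we wish and satisfy $\sum_Dr(D)^{d_w-6d\veps}\le1$. Let $\mathcal D_m$ consist of the cubes of side $2^{-m/2}$, and let $3D$ be the concentric cube with three times the side. By Lemma \ref{lem;frostman}, the sum of $\mu(3D)$ over $\mathcal D_m$ is $\ll_{\sigma,t_0}2^{-d\veps m/2}$. So we can arrange that $\mathcal D_m$ is empty for $m\le m_0$ and that
\begin{equation}\label{eq;cover}
\sum_{D\in\mathcal D_m}\mu(3D)\le2^{-2\eta m}\qquad\text{for all }m.
\end{equation}

Let $S_m=\Omega$ for $m\le m_0$. For $m>m_0$ let $S_m$ be the union of the atoms $A\in\mathcal P_m$ contained in $S_{m-1}$ that have the following properties:
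\begin{enumerate}[label=(\alph*)]
\item $A$ is live;
\item $\beta(A)$ meets no cube of $\mathcal D_m$;
\item if $m\ge m^{(k)}$ and $b_m$ is formed with the weight $v^{(k)}$, then
\[
\lambda_1(b_mh(z)\Z^{d+1})>\rho_k\quad\text{for all }z\in\beta(A).
\]
\end{enumerate}
Put $Z_m=\PP(S_m)$. We claim that
\begin{equation}\label{eq;induction}
Z_m\ge2^{-\eta}Z_{m-1}\qquad(m\ge1).
\end{equation}
This is trivial for $m\le m_0$. Let $m>m_0$ and assume it for all smaller indices. Then
\begin{equation}\label{eq;past}
Z_{m-1}\ge2^{-\eta m}\qquad\text{and}\qquad Z_{m-1-r}\le2^{\eta r}Z_{m-1}\quad(0\le r<m).
\end{equation}
On $S_{\lceil m/2\rceil}$ the path reaches a level $n$ with $t_n\ge m/3$. By \eqref{eq;death}, the part of $S_{\lceil m/2\rceil}$ on which the path is finite has probability at most $2^{-\veps\sigma m/12}\le2^{-2\eta m}$. This bounds the loss due to (a). Together with \eqref{eq;compare}, it also gives
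\begin{equation}\label{eq;transfer}
\PP(S_{\lceil m/2\rceil}\cap\{x\in E\})\le2\mu(E)+2^{-2\eta m}
\end{equation}
for every Borel set $E$.

If a live atom fails (b), then on it $x\in3D$ for some $D\in\mathcal D_m$, by \eqref{eq;atom}. By \eqref{eq;cover} and \eqref{eq;transfer}, the loss due to (b) is at most $3\cdot2^{-2\eta m}$.

Now fix $k$ with $m\ge m^{(k)}$, and form the events $B_l$ with the weight $v^{(k)}$. Put $l_j=M^jl^{(k)}$ and $r_j=Ml_j+1$. By \eqref{eq;chi}, \eqref{eq;gap} and \eqref{eq;atom}, conjugation by $b_m$ turns $\beta(A)$ into a box with sides at most $1$. So $\lambda_1(b_mh(z)\Z^{d+1})$ varies on $\beta(A)$ by a factor of at most $d+1$. Therefore a live atom that fails (c) for this $k$ is contained in $B_{l_0}$.

Let $J\ge1$ be the first index with $l_J>\frac{\delta m}{2M}$, so that $l_J\le\delta m/2$. Apply Lemma \ref{lem;step} to $S_{m-r_0},\dots,S_{m-r_{J-1}}$ in turn. These sets increase, and all of them lie in $S_{\lceil m/2\rceil}$. We obtain
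\[
\PP(S_{m-1}\cap B_{l_0})\le\sum_{j=0}^{J-1}2^{-l_j/(3M)}Z_{m-r_j}+\PP(S_{\lceil m/2\rceil}\cap B_{l_J}).
\]
Since $\eta M\le\frac1{12M}$, it follows from \eqref{eq;past} and \eqref{eq;threshold} that the sum is at most $2^{-k}\frac\eta4Z_{m-1}$. By \eqref{eq;transfer} and Lemma \ref{lem;global}, the last term is at most $3\cdot2^{-2\eta m}$.

At most $m$ values of $k$ satisfy $m\ge m^{(k)}$. Adding the losses, and using \eqref{eq;large} and \eqref{eq;past}, we get
\[
Z_{m-1}-Z_m\le\frac\eta4Z_{m-1}+(3m+4)2^{-2\eta m}\le\frac\eta2Z_{m-1}.
\]
As $1-\eta/2\ge2^{-\eta}$, this proves \eqref{eq;induction}.

In particular every $S_m$ is nonempty. The partitions are finite, so by K\"onig's lemma there is a decreasing sequence of atoms $A_m\in\mathcal P_m$ with $A_m\subset S_m$. It determines a branch from $\tau_0$, whose point $z$ lies in every $\beta(A_m)$. We have $z\in U$ by the choice of $\tau_0$, and $z\in\VSing(w)$ by Lemma \ref{lem;singular}. By (c) and Mahler's compactness criterion, the trajectory $a^v_th(z)\Z^{d+1}$, $t\ge0$, is bounded for each $v\in\mathcal W$. Hence $z\in G$. By (b), $z$ lies in no cube of $\mathcal D$, which is a contradiction.
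\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;many}]
The set $G$ does not depend on $\veps$, so Theorem \ref{thm;lower} gives $\dim_HG\ge d_w$. The reverse inequality follows from $G\subset\Sing(w)$ and \eqref{eq;known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
The numbers $1+v_i$ and the numbers $1+w_i$ have the same sum. Since $v\ne w$, the ratios $(1+v_i)/(1+w_i)$ are not all equal, and so $v\in\mathcal R_j(w)$ for some $j$. Theorem \ref{thm;many} with $\mathcal W=\{v\}$ gives the lower bound, and \eqref{eq;known} gives the upper bound.
\end{proof}

\end{document}
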